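# Quantum expander codes are decodable in linear time at every expansion above one half

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum expander code is the hypergraph product of a bipartite graph in which small sets have at least a $(1-\varepsilon)$ fraction of the largest possible number of neighbours. Leverrier, Tillich and Zémor (2015) showed that the distance is $\Omega(\sqrt N)$ when $\varepsilon<1/2$. They gave a linear-time decoder for $\varepsilon<1/6$ and asked whether this requirement can be relaxed. The best known requirement for linear-time decoding is $\varepsilon<1/3$ (Ostrev, 2026).

We show that the exact threshold is $1/2$. For every $\varepsilon<1/2$, one deterministic linear-time decoder corrects $\Omega(\sqrt N)$ adversarial errors, is single-shot, and has a constant threshold against random data and measurement faults. At $\varepsilon=1/2$, even one error can be uncorrectable. The result covers random $(3,4)$-biregular graphs. It extends to products of any fixed number of expanders, with a decoding radius of optimal order.

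The proof resembles the weighted voting that Zhou and Guo used for classical Tanner codes. We use the votes to construct left inverses with bounded column weight.

## 1. Introduction

### 1.1 The problem

All vector spaces are over $\mathbb F_2$. We identify a vector with its support and write $|x|$ for its weight.

Let $G=(A,B)$ be a bipartite graph with all degrees between $1$ and $\Delta$, and let $H:\mathbb F_2^A\to\mathbb F_2^B$ be its adjacency map. Write $\Gamma(S)$ for the neighbourhood of $S$, and put $\mathrm{vol}(S)=\sum_{a\in S}\deg a$. We call $G$ a *left $(k,\varepsilon)$-expander*, where $k\ge1$, if
$$|\Gamma(S)|\ge(1-\varepsilon)\,\mathrm{vol}(S)\qquad\text{for all }S\subseteq A\text{ with }|S|\le k.$$
It is *two-sided* if the reversed graph $(B,A)$ has the same property.

A *decoding problem* consists of a set $Q$ of qubits, a set $X$ of checks, a syndrome map $\partial:\mathbb F_2^Q\to\mathbb F_2^X$, and a subspace $\mathrm{Stab}\subseteq\ker\partial$. The *reduced weight* $|e|_{\rm red}$ is the least weight in $e+\mathrm{Stab}$. A CSS code has two decoding problems, one for each Pauli type.

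For the hypergraph product [TZ] of $G_1$ and $G_2$, the first problem is
$$Q=(A_1\times B_2)\sqcup(B_1\times A_2),\qquad X=B_1\times B_2,$$
$$\partial(x,y)=H_1x+H_2y,\qquad \mathrm{Stab}=\{(H_2z,H_1z):z\in\mathbb F_2^{A_1\times A_2}\}.$$
A map with subscript $j$ acts on the $j$-th tensor factor. The second problem is the same construction applied to the two reversed graphs. The *quantum expander code* of $G$ is the product of $G$ with its reverse.

If $G$ has $n$ vertices and $k=\Omega(n)$, this code has $N=\Theta(n^2)$ qubits. Its distance is $\Omega(\sqrt N)$ whenever $G$ is a two-sided expander with $\varepsilon<1/2$ [LTZ]. Leverrier, Tillich and Zémor needed $\varepsilon<1/6$ to decode, and their concluding section asks whether that condition can be improved.

### 1.2 Previous results

| Work | Requirement | Time | Noise handled |
|---|---|---|---|
| Leverrier–Tillich–Zémor [LTZ] | $\varepsilon<1/6$ | linear | adversarial |
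| Fawzi–Grospellier–Leverrier [FGL1] | $\varepsilon<1/8$ | linear | also random |
| Fawzi–Grospellier–Leverrier [FGL2] | $\varepsilon<1/16$ | linear | also faulty syndromes |
| Krishna–Livni Navon–Wootters [KLW], with Krishna–Pattison [KP] | $\varepsilon<1/10$ | linear | adversarial |
| ReShape [QC] with Viderman's decoder [V] | $\varepsilon<\frac13+\frac1{6c}$ on a side of degree $c$ | quadratic | adversarial |
| Ostrev [O] | $\varepsilon<1/3$ | linear | adversarial |
| **This paper** | $\varepsilon<1/2$ **(optimal)** | linear | adversarial, random, faulty syndromes |

Midha, Gopalakrishnan and Abanin [MGA] show that linear confinement (property (D1) below) gives a threshold against random noise in *expected* linear time. Their worst-case linear-time guarantees need a stronger property, which they verify for quantum expander codes with $\varepsilon<1/16$. Confinement itself was proved in [LTZ] for $\varepsilon<1/6$.

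For higher-dimensional products of $n$-vertex lossless expanders, Golowich, Chang and Zhu [GCZ] correct $\Omega(n)$ adversarial errors and prove a threshold.

### 1.3 New results

A *memory experiment* starts with no error and runs for $\tau$ cycles. In cycle $\ell$, a data fault $\xi_\ell\subseteq Q$ is added to the error. The decoder receives the current syndrome plus a measurement fault $f_\ell\subseteq X$, and its output is added to the error. The last measurement is perfect, and the experiment succeeds if the final error lies in $\mathrm{Stab}$.

The faults are *local stochastic of rate $p$* if every fixed set $\Phi$ of (cycle, location) pairs is entirely faulty with probability at most $p^{|\Phi|}$.

**Definition.** A decoding problem is *decodable at scale $M$*, with constants $\kappa,\beta,p_0>0$, if there is a deterministic decoder $s\mapsto\hat e$, running in time $O(1+|s|)$ on every input, and the following hold.

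* **(D1) Linear confinement.** If $|e|_{\rm red}\le M$, then $|e|_{\rm red}\le\kappa|\partial e|$.
* **(D2) Adversarial single-shot decoding.** If $s=\partial e+f$ and $|e|_{\rm red}+|f|\le\beta M$, then $|e+\hat e|_{\rm red}\le\kappa|f|$. In particular, decoding is exact when $f=0$.
* **(D3) Threshold.** Under local stochastic faults of rate $p\le p_0$, the memory experiment fails with probability at most $\tau(|Q|+|X|)\,2^{-\beta M}$.

Time is measured in the unit-cost RAM model. Adjacency lists and work arrays of linear size are set up once, and the arrays are cleared after each use.

**Theorem 1.** Let $\varepsilon<1/2$, and let $G_1,G_2$ be two-sided $(k,\varepsilon)$-expanders. Both decoding problems of their hypergraph product are decodable at scale $k$. All constants depend only on $\varepsilon$ and $\Delta$.

**Theorem 2.** There are arbitrarily large $(10,20)$-biregular two-sided $(\Omega(n),1/2)$-expanders whose quantum expander codes cannot correct every single-qubit error.

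We use the following standard fact [BM, Lemma 1; RU, §8.4]: for fixed $c,d\ge3$ and $\varepsilon>1/\min(c,d)$, a random $(c,d)$-biregular graph is a two-sided $(\Omega(n),\varepsilon)$-expander with probability $1-o(1)$.

Theorem 1 therefore applies to random biregular graphs of **all degrees $c,d\ge3$**. This includes the $(3,4)$ family, with stabilizers of weight 7, that was studied numerically in [GGKL]. None of the earlier linear-time results in the table applies to that family. Such a graph has a cycle of length $O(\log n)$, and the degree-3 vertices on the cycle force $\varepsilon\ge1/3$.

For $t$ graphs $G_j=(A_j,B_j)$, a *cell* is an element of $\prod_j(A_j\sqcup B_j)$. Its *dimension* is its number of $A$-coordinates. Let $C_m$ be the span of the $m$-cells. Define $\partial:C_m\to C_{m-1}$ by summing, over the $A$-coordinates $j$ of a cell, the result of applying $H_j$ to that coordinate. Then $\partial^2=0$. The *level-$m$ problem* has syndrome map $\partial:C_m\to C_{m-1}$ and $\mathrm{Stab}=\partial C_{m+1}$.

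**Theorem 3.** Let $\varepsilon<1/2$, let $G_1,\dots,G_t$ be left $(k,\varepsilon)$-expanders, and let $1\le m\le t$. The level-$m$ problem is decodable at scale $\Omega(k^m)$. All constants depend only on $t,\varepsilon,\Delta$.

The other Pauli type is the level-$(t-m)$ problem of the reversed graphs, so two-sided expansion handles both types.

Suppose the graphs have $\Theta(n)$ vertices and $k=\Omega(n)$. Then the radius is $\Omega(n^m)$, compared with $\Omega(n)$ in [GCZ]. This order is optimal whenever the code encodes a qubit. Indeed, by the Künneth formula, some nontrivial logical operator is a tensor product of $m$ codewords and $t-m$ unit vectors.

As a by-product, the case $t=m=1$ decodes classical expander codes from $\Omega(n)$ errors in linear time for every $\varepsilon<1/2$. This closes the gap between Viderman's sufficient and necessary conditions [V]; see also [COSS].

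Our constants $\beta$ and $p_0$ are very small. For $\varepsilon<1/3$ and perfect syndromes, the decoder of [O] remains preferable for its explicit radius and its parallel version. We make no claim about parallel depth.

### 1.4 Method

Zhou and Guo [ZG] let each check cast a *weighted* vote, in multiples of a fixed unit. They choose the weights so that the net vote is controlled by the expansion surplus
$$\sum_{j\ge1}(\theta-j)|\Gamma_j(S)|=\theta|\Gamma(S)|-\mathrm{vol}(S),$$
where $\Gamma_j(S)$ is the set of checks with exactly $j$ neighbours in $S$. They then iterate a constant-factor error reduction, measuring progress by the syndrome weight.

Their votes are flipping probabilities, and their $\theta$ is half the distance of the inner code. For parity checks this gives $\theta=1$, where the surplus is never positive.

Our weighted votes resemble theirs but act as *capacities*, which allows $\theta=2$. That surplus is positive for every $\varepsilon<1/2$, and it lets every bit of a small set win a strict majority of the votes of its checks. Spending the votes one at a time produces a left inverse of $H$ with bounded column weight (§2). Because this inverse is linear, it passes through tensor products and gives an erasure decoder that amplifies noise by only a constant factor (§3). We then turn any such erasure decoder into an error decoder (§4–5).

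Several ingredients are borrowed:

* Lemma 4 uses an ascending auction, as in [DGS].
* Formula (2) is the erasure formula of [O], with our inverses in place of inverses obtained by peeling.
* Erasing balls around the syndrome comes from union-find decoding [DLB]. Accepting partial progress within a region also appears in [MGA].
* The cluster counting in §5 follows [KoP, G, FGL1, FGL2].

## 2. Weighted votes give sparse left inverses

For a matrix $L$, let $\|L\|$ be its largest column weight. Thus $|Lx|\le\|L\|\,|x|$. This norm is subadditive and submultiplicative, and tensoring with an identity does not change it.

In this section, $G$ is a left $(k,\varepsilon)$-expander with $\varepsilon<1/2$, and $S\subseteq A$ has size at most $k$. Put
$$q=2\left\lceil\frac1{1/2-\varepsilon}\right\rceil,\qquad \nu(a)=\frac q2\deg a+1,\qquad\lambda=\frac{q+4}{q+2}.$$
Give each check in $\Gamma(S)$ exactly $q$ *votes*. For every $S'\subseteq S$, expansion gives
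$$q|\Gamma(S')|\ge\left(\frac q2+2\right)\mathrm{vol}(S')\ge\lambda\sum_{a\in S'}\nu(a).\tag{1}$$

**Lemma 4.** In time $O(|S|)$, one can assign to each $a\in S$ exactly $\nu(a)$ votes of checks adjacent to $a$, with no vote assigned twice.

*Proof.* Create $\nu(a)$ bidders for each $a\in S$, and give every vote price $0$. While some bidder holds no vote, it takes a cheapest vote among those of its adjacent checks. It displaces the current holder, if there is one, and raises that vote's price by $1$. Each step takes constant time.

At any moment, let $P_j$ be the set of votes of price at least $j$. For $j\ge0$, the votes in $P_{j+1}$ are held by distinct bidders. Let $S'$ be the set of vertices to which these bidders belong.

Each of these bidders took a cheapest adjacent vote at price at least $j$, and prices never fall. So all votes of $\Gamma(S')$ lie in $P_j$. By (1),
$$|P_j|\ge q|\Gamma(S')|\ge\lambda|P_{j+1}|.$$
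The number of steps so far is the total price, which is $\sum_{j\ge1}|P_j|\le q|\Gamma(S)|/(\lambda-1)$. Hence the process ends after $O(|S|)$ steps. ∎

**Lemma 5 (sparse left inverse).** In time $O(|S|)$, one can list the nonzero entries of a linear map $L:\mathbb F_2^B\to\mathbb F_2^S\subseteq\mathbb F_2^A$ such that
$$\|L\|\le q\qquad\text{and}\qquad LHx=x\quad\text{for all }x\subseteq S.$$

*Proof.* Assign votes by Lemma 4. We maintain a matrix $L$, initially zero, and a multiset of pending *requests* $(a_0,a)\in S\times S$. We call $a$ the location of the request. Initially there is one request $(a,a)$ for each $a\in S$.

While a request $(a_0,a)$ is pending, serve it as follows.

1. Spend an unspent vote assigned to $a$. Let $b$ be the check it came from.
2. Add $1$ to the entry $L_{a_0,b}$.
3. Replace the request by the requests $(a_0,a')$ for all $a'\in(\Gamma(b)\cap S)\setminus\{a\}$.

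*Step 1 is always possible.* Apart from the initial request, a request located at $a$ is created only when another vertex spends a vote of a check adjacent to $a$. Each such vote creates one request at $a$. So the number of requests ever located at $a$ is at most
$$1+\bigl(q\deg a-\nu(a)\bigr)=\frac q2\deg a<\nu(a).$$

*The process is short and $L$ is sparse.* Each vote is spent at most once. Hence at most $q|\Gamma(S)|$ requests are served, and each column of $L$ is changed at most $q$ times.

*The result is a left inverse.* Fix $x\subseteq S$. For every $a_0\in S$, the identity
$$x_{a_0}=(LHx)_{a_0}+\sum_{(a_0,a)\text{ pending}}x_a$$
holds initially. Serving a request preserves it, because
$$x_a=(Hx)_b+\sum_{a'\in(\Gamma(b)\cap S)\setminus\{a\}}x_{a'}.$$
At the end no request is pending, so $LHx=x$. ∎

## 3. Stable erasure decoders for products

**Definition.** A decoding problem is *$(M,K)$-stable* if a deterministic algorithm does the following. Given $E\subseteq Q$ with $|E|\le M$, it lists in time $O(1+|E|)$ the nonzero entries of a linear map $h_E:\mathbb F_2^X\to\mathbb F_2^Q$ such that
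$$\|h_E\|\le K\qquad\text{and}\qquad e+h_E\partial e\in\mathrm{Stab}\quad\text{for all }e\subseteq E.$$

Only the columns indexed by checks adjacent to $E$ matter, and the others may be set to zero. It therefore suffices to produce any requested column in constant time, after $O(|E|)$ preprocessing.

### 3.1 Two factors

**Proposition 6.** If $G_1,G_2$ are left $(k,\varepsilon)$-expanders with $\varepsilon<1/2$, then the first decoding problem of their hypergraph product is $(k,\,q(2+\Delta q))$-stable.

*Proof.* Let $S_1$ be the set of first coordinates of $E\cap(A_1\times B_2)$. Let $S_2$ be the set of second coordinates of $E\cap(B_1\times A_2)$. Both have size at most $|E|\le k$. Let $L_1,L_2$ be their left inverses from Lemma 5, and define
$$h_Es=\bigl(L_1s,\ (I+H_1L_1)L_2s\bigr).\tag{2}$$
Each column has weight at most $q+(1+\Delta q)q$ and can be computed in constant time.

Let $e=(x,y)\subseteq E$. Then $L_1H_1x=x$ and $L_2H_2y=y$, and consequently $(I+H_1L_1)H_1x=0$. Maps on different factors commute, so
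$$h_E(H_1x+H_2y)=(x+H_2L_1y,\ y+H_1L_1y).$$
This differs from $e$ by the stabilizer with $z=L_1y$. ∎

### 3.2 Any number of factors

This subsection is needed only for Theorem 3.

**Proposition 7.** For each $t\ge0$, there are constants $\alpha_t\in(0,1]$ and $K_t$, depending only on $t,\varepsilon,\Delta$, with the following property. Consider a product of $t$ left $(k,\varepsilon)$-expanders with $\varepsilon<1/2$. Let $m\ge0$, and let $E$ be a set of fewer than $\alpha_tk^m$ cells of dimension $m$. In time $O(1+|E|)$, one can list maps $h:C_{m-1}\to C_m$ and $g:C_m\to C_{m+1}$, of norm at most $K_t$, such that
$$e=h\partial e+\partial ge\qquad\text{for all }e\subseteq E.$$
In particular, the level-$m$ problem is $(\alpha_tk^m/2,K_t)$-stable.

*Proof.* If $m=0$ or $m>t$, then $E$ is empty and we take $h=g=0$. This covers $t=0$, with $\alpha_0=1$. We proceed by induction on $t$.

Call a map *cheap* if its norm is $O(1)$ and, after $O(|E|)$ preprocessing, any column can be listed in constant time. The map $\partial$ is cheap, and so are sums and products of a bounded number of cheap maps.

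To a pair $(h,g)$, associate the map $\pi=I+h\partial+\partial g$ on $C_m$. If $\pi_1$ and $\pi_2$ come from $(h_1,g_1)$ and $(h_2,g_2)$, then $\partial^2=0$ shows that $\pi_2\pi_1$ comes from
$$(h_1+h_2+h_2\partial h_1,\ \ g_1+g_2\pi_1).$$
So it suffices to find three cheap pairs for which $\pi_3\pi_2\pi_1$ vanishes on all $e\subseteq E$. We then list only the $O(|E|)$ relevant columns of the composite pair.

Write $G_1=(A,B)$, with adjacency map $H$. Let $D$ be the product of the other factors, with boundary map $d$. Then
$$C_m=(\mathbb F_2^A\otimes D_{m-1})\oplus(\mathbb F_2^B\otimes D_m),\qquad\partial(x,y)=(dx,\ Hx+dy).$$
For a set $F$ of cells and $v\in A\sqcup B$, let $F_v=\{c:(v,c)\in F\}$ be its slice at $v$. We will choose $\alpha_t\le\alpha_{t-1}$.

*Step 1: clear the small $A$-slices.* Let
$$S=\{a\in A:|E_a|\ge\alpha_{t-1}k^{m-1}\}.$$
Then $|S|\le\min(k,|E|)$. Apply the induction hypothesis in $D_{m-1}$ to each nonempty slice $E_a$ with $a\in A\setminus S$. Let $\bar h,\bar g$ act by the resulting maps on these slices, and by zero on the other $A$-slices.

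Put $h_1(x,y)=(\bar hx,0)$ and $g_1(x,y)=(\bar gx,0)$. Then
$$\pi_1(x,y)=(x+\bar hdx+d\bar gx,\ \ y+H\bar gx).$$
For $(x,y)\subseteq E$, the first component is supported on the slices indexed by $S$.

*Step 2: clear the large $A$-slices.* Let $L$ be the left inverse for $S$ from Lemma 5. Define both $h_2$ and $g_2$, in their respective dimensions, by $(x,y)\mapsto(Ly,0)$. Since $L$ commutes with $d$,
$$\pi_2(x,y)=(x+LHx,\ \ y+HLy).$$
Hence $\pi_2\pi_1e$ has zero first component for every $e\subseteq E$.

*Step 3: clear the $B$-slices.* There is a constant $P\ge1$, depending only on $K_{t-1},q,t,\Delta$, such that $\|\pi_2\pi_1\|\le P$. Set $\alpha_t=\alpha_{t-1}/P$. Let $E'$ be the union of the supports of $\pi_2\pi_1c$ over all cells $c\in E$. Then
$$|E'|\le P|E|<\alpha_{t-1}k^m.$$
Apply the induction hypothesis in $D_m$ to each nonempty slice $E'_b$, obtaining slicewise maps $\tilde h,\tilde g$. Put $h_3(x,y)=(0,\tilde hy)$ and $g_3(x,y)=(0,\tilde gy)$. For $y\subseteq E'$,
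$$\pi_3(0,y)=(0,\ y+\tilde hdy+d\tilde gy)=0.$$

The recursive calls have total input size $O(|E|)$, so all three pairs are cheap. ∎

## 4. From stable erasure decoding to error decoding

The *Tanner graph* of a decoding problem joins each qubit to the checks in its syndrome.

**Theorem 8.** Suppose a decoding problem is $(M,K)$-stable and its Tanner graph has maximum degree at most $w$. Then it is decodable at scale $M$, with $\kappa,\beta,p_0$ depending only on $K$ and $w$.

The Tanner graph of a $t$-fold product has degree at most $t\Delta$. So Theorem 1 follows from Theorem 8 and Proposition 6, applied to the graphs and to their reverses. Theorem 3 follows from Theorem 8 and Proposition 7.

We prove Theorem 8 in this section and the next. The idea is that the part of the error farther than $r$ from the syndrome decays exponentially in $r$. The erasure decoder amplifies that part by a factor independent of $r$.

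Assume that $K\ge1$ and $w\ge2$ are integers. Put $J=1+Kw$ and $\mu=1-1/J$. Fix positive integers $r$ and $T_0$ such that
$$\mu^{r+1}\le\frac1{4J^2},\qquad Kw\left(\frac34\right)^{T_0}\le\frac14,$$
and set
$$R=4r+4,\qquad\beta=\frac1{2Jw^{2r+3}},\qquad\kappa=9KJ^2.$$

Applying stability with $E$ equal to a minimum-weight representative of $e$ gives
$$|e|_{\rm red}\le M\quad\Longrightarrow\quad|e|_{\rm red}\le K|\partial e|.\tag{3}$$
This proves (D1).

Call $e$ *reduced* if $|e|=|e|_{\rm red}$. Every subset of a reduced vector is reduced, since a stabilizer that shortens the subset also shortens the whole vector.

Distances are taken in the Tanner graph. A set of vertices is *linked* if it becomes connected when its members at distance at most $R$ are joined. The *clusters* of a set are its maximal linked subsets. The *pieces* of a set of qubits are its connected components under the relation of sharing a check.

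### 4.1 The decoder

One **round** on input $s\subseteq X$ does the following for each cluster $\sigma$ of $s$.

1. Let $E_\sigma$ be the set of qubits within distance $2r+1$ of $\sigma$. If $|E_\sigma|>M$, reject $\sigma$.
2. Otherwise compute $v_\sigma=h_{E_\sigma}\sigma$. Let $u_\sigma$ be the union of the pieces of $v_\sigma$ that are adjacent to a check of $\sigma$.
3. Accept $\sigma$ if $|\sigma+\partial u_\sigma|\le|\sigma|/2$, and reject it otherwise.

The round then adds all accepted $u_\sigma$ to the running correction, and adds their syndromes to $s$.

Let $s_i$ and $\hat e_i$ be the syndrome and the total correction after $i$ rounds, so that $s_i=s_0+\partial\hat e_i$. The **decoder** stops at the first $T\ge T_0$ for which $s_T=0$ or $|s_T|>\frac78|s_{T-1}|$. It outputs $\hat e=\hat e_T$.

The checks adjacent to a discarded piece lie outside $\sigma$ and are not adjacent to any retained piece. Therefore
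$$|\sigma+\partial u_\sigma|\le|\sigma+\partial v_\sigma|,\qquad|u_\sigma|\le K|\sigma|,\qquad\sigma\cup u_\sigma\cup\partial u_\sigma\text{ is linked.}\tag{4}$$

Each round lowers the syndrome weight by at least half the total weight of its accepted clusters. Hence, over any number of rounds,
$$\sum_{\text{accepted }\sigma}|u_\sigma|\le2K|s_0|.\tag{5}$$

A round takes time $O(1+|s_i|)$. The weights $|s_i|$ never increase, and after round $T_0$ they decrease geometrically until the last round. So the decoder runs in time $O(1+|s_0|)$ on every input.

### 4.2 Progress in one round

**Lemma 9.** Let $s=\partial e+f$, where $|e|\le M$ and $w^{2r+2}|s|\le M$. The syndrome $s'$ after one round satisfies
$$|s'|\le\tfrac34|s|+J^2|f|.$$

*Proof.* We may assume that $s\ne0$ and that $e$ is reduced. A ball of radius $2r+1$ has at most $w^{2r+2}$ vertices, so no cluster is rejected in step 1.

*Little of the error is far from $s$.* For $j\ge-1$, let $e_j$ be the set of qubits of $e$ at distance more than $2j+1$ from $s$. Thus $e_{-1}=e$.

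Let $j\ge0$, and consider a check in $\partial e_j$. It is adjacent to a qubit at distance at least $2j+3$ from $s$, so it is not in $s$. If it is not in $f$ either, then it is not in $\partial e$, and so it is also adjacent to a qubit of $e\setminus e_j$. That qubit is at distance at least $2j+1$ from $s$, so it lies in $e_{j-1}\setminus e_j$.

Since $e_j$ is reduced, (3) now gives
$$|e_j|\le K|\partial e_j|\le K|f|+Kw\bigl(|e_{j-1}|-|e_j|\bigr).$$
Equivalently,
$$|e_j|-K|f|\le\mu\bigl(|e_{j-1}|-K|f|\bigr).$$
Also $|e|-K|f|\le K|s|$ by (3). Hence $|e_r|\le K\mu^{r+1}|s|+K|f|$. The vector $z=\partial e_r+f$ therefore satisfies
$$|z|\le J\mu^{r+1}|s|+J|f|\le\frac{|s|}{4J}+J|f|.\tag{6}$$

*Rejected clusters can be charged to $z$.* Let $X_\sigma$ be the set of checks within distance $2r+2$ of $\sigma$, and put $z_\sigma=z\cap X_\sigma$. Distinct clusters are more than $4r+4$ apart. So the sets $X_\sigma$ are pairwise disjoint, and so are the sets $E_\sigma$.

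Restricting the identity $s=\sum_\sigma\partial(e\cap E_\sigma)+z$ to $X_\sigma$ gives
$$\sigma=\partial(e\cap E_\sigma)+z_\sigma.$$
Stability implies $\partial h_{E_\sigma}\partial y=\partial y$ for all $y\subseteq E_\sigma$. Consequently,
$$|\sigma+\partial v_\sigma|=|z_\sigma+\partial h_{E_\sigma}z_\sigma|\le J|z_\sigma|.$$
By (4), a rejected cluster has $|\sigma|<2J|z_\sigma|$. By (6), the total weight $\zeta$ of the rejected clusters is at most $|s|/2+2J^2|f|$. Finally,
$$|s'|\le\zeta+\tfrac12(|s|-\zeta)\le\tfrac34|s|+J^2|f|.\qquad∎$$

### 4.3 Proof of (D2)

Suppose $s_0=\partial e+f$ and $n_0:=|e|+|f|\le\beta M$. Then $|s_i|\le|s_0|\le wn_0$ for all $i$. By (5), Lemma 9 and (3), in that order, every $i$ satisfies
$$|e+\hat e_i|\le2Jn_0\le M,\tag{7}$$
$$|s_{i+1}|\le\tfrac34|s_i|+J^2|f|,\tag{8}$$
$$|e+\hat e_i|_{\rm red}\le K(|s_i|+|f|).\tag{9}$$
These bounds hold for any number of rounds, whatever the stopping rule.

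When the decoder stops, either $s_T=0$ or
$$\tfrac78|s_{T-1}|<\tfrac34|s_{T-1}|+J^2|f|.$$
In both cases $|s_T|\le8J^2|f|$. Then (9) gives $|e+\hat e|_{\rm red}\le\kappa|f|$. Applying this to a reduced representative of $e$ proves (D2). ∎

## 5. Random faults: proof of (D3)

### 5.1 A run splits into separate runs

Run the decoder on $s_0=\partial e+f$, where $e$ and $f$ are now arbitrary. Let $U$ be the union of $e$, $f$, $\partial e$, and the sets $u_\sigma$ and $\partial u_\sigma$ for all clusters accepted during the run. Every $s_i$ is contained in $U$.

For a cluster $W$ of $U$, put $Z_W=(e\cup f)\cap W$. Distinct clusters are more than $R$ apart, so
$$s_0\cap W=\partial(e\cap W)+(f\cap W).$$

Each cluster $\sigma$ of each $s_i$ lies in a single $W$. If $\sigma$ is accepted, then $u_\sigma$ and $\partial u_\sigma$ lie in the same $W$, by (4). The treatment of $\sigma$ depends only on $\sigma$. It follows by induction that $s_i\cap W$ and $\hat e_i\cap W$, for $i\le T$, are exactly what $i$ rounds produce on input $s_0\cap W$.

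Applying (5) to those rounds gives
$$|W|\le(1+w)(1+2Kw)|Z_W|\le4Jw|Z_W|.\tag{10}$$

Call the run *good* if $|Z_W|\le\beta M$ for every $W$. In a good run, (7)–(9) hold separately in each $W$.

**A good run with $f=0$ corrects $e$.** Summing (8) over $W$ gives $|s_{i+1}|\le\frac34|s_i|$, so the decoder can stop only with $s_T=0$. Then (9), applied in each $W$, gives $e+\hat e\in\mathrm{Stab}$.

For a general good run, let $e'_W$ be a reduced representative of $(e+\hat e)\cap W$, with ties broken by a fixed rule. Define the *residual* $e'=\sum_We'_W$. It is equivalent to $e+\hat e$.

Put $\Lambda=21KJ^2$, and for $Z\subseteq Q\sqcup X$ define
$$\omega(Z)=|Z\cap Q|+\Lambda|Z\cap X|.$$
Iterating (8) gives
$$|s_T\cap W|\le(3/4)^{T_0}w|Z_W|+4J^2|f\cap W|.$$
By (9) and the choice of $T_0$,
$$|e'_W|\le\tfrac14|Z_W|+5KJ^2|f\cap W|\le\tfrac14\omega(Z_W).\tag{11}$$

Each piece of $e'_W$ is reduced and has weight at most $M$, so its syndrome is nonzero by (3). That syndrome is contained in $\partial e'_W=(s_T+f)\cap W$. Together with (7) and (10), this shows that
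$$W\cup e'_W\text{ is linked and has size at most }5Jw|Z_W|.\tag{12}$$

### 5.2 Counting witnesses

Let $F$ be a nonempty set of vertices. Call $Z$ a *witness for $F$* if there is a set $Y\supseteq F\cup Z$ such that $|Y|\le5Jw|Z|$ and every cluster of $Y$ meets $F$. We need two facts.

**(a)** If a run is not good, then $e\cup f$ contains a witness of size greater than $\beta M$ for some single vertex.

To see this, choose $W$ with $|Z_W|>\beta M$. Take $Z=Z_W$ and $Y=W$, and use (10).

**(b)** If a run is good and $\emptyset\ne F\subseteq e'$, then $e\cup f$ contains a witness $Z$ for $F$ with $\omega(Z)\ge4|F|$.

Here take $Z=\bigcup Z_W$ and $Y=\bigcup(W\cup e'_W)$, with both unions over those $W$ for which $e'_W$ meets $F$. Then use (11), (12) and the disjointness of the sets $Z_W$.

A fixed $F$ has at most $\Xi^j$ witnesses of size $j$, where
$$\Xi=2^{5Jw(w^{R+1}+1)}.$$
Indeed, explore $Y$ from $F$ by breadth-first search in a fixed order. At each vertex, record whether it belongs to $Z$, and which of the at most $w^{R+1}$ vertices within distance $R$ belong to $Y$. The search reaches all of $Y$. The record, padded to $5Jw(w^{R+1}+1)j$ bits, determines $Z$.

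Put $\rho=(2\Xi)^{-2}$. Witnesses are nonempty and $\omega(Z)\ge|Z|$. So for every $x\ge0$,
$$\sum_{\substack{Z\text{ a witness for }F\\ \omega(Z)\ge x}}\rho^{\omega(Z)}\le\rho^{x/2}\sum_{j\ge1}\Xi^j\rho^{j/2}=\rho^{x/2}.\tag{13}$$

### 5.3 Induction over cycles

Set $p_0=\rho^\Lambda$, which is at most $\rho/2$, and let $p\le p_0$.

Put $y_0=0$. As long as all earlier runs are good, analyse cycle $\ell$ as a run with $e=y_{\ell-1}+\xi_\ell$ and $f=f_\ell$. If this run is good, let $y_\ell$ be its residual. This is legitimate because $y_{\ell-1}$ differs from the actual error before cycle $\ell$ by a stabilizer. Let $\mathcal G_\ell$ be the event that the first $\ell$ runs are good.

We claim that, for every $F\subseteq Q$ and every set $\Phi$ of fault locations in cycles after $\ell$,
$$\Pr[\mathcal G_\ell,\ F\subseteq y_\ell,\ \Phi\text{ faulty}]\le(\rho/2)^{|F|}p^{|\Phi|}.\tag{14}$$
This is immediate if $\ell=0$ or $F=\emptyset$.

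Assume (14) for $\ell-1$, and fix $Z\subseteq Q\sqcup X$. If $Z\subseteq e\cup f$ in cycle $\ell$, then each qubit of $Z$ lies in $y_{\ell-1}$ or in $\xi_\ell$, and each check of $Z$ lies in $f_\ell$. Summing the induction hypothesis over the ways to split $Z\cap Q$ gives
$$\Pr[\mathcal G_{\ell-1},\ Z\subseteq e\cup f,\ \Phi\text{ faulty}]\le(\rho/2+p)^{|Z\cap Q|}\,p^{|Z\cap X|+|\Phi|}\le\rho^{\omega(Z)}p^{|\Phi|}.\tag{15}$$
For nonempty $F$, fact (b), (13) and (15) bound the left side of (14) by $\rho^{2|F|}p^{|\Phi|}$. Since $\rho^2\le\rho/2$, this proves (14).

Now take $\Phi=\emptyset$ in (15). Fact (a) and (13) give
$$\Pr[\mathcal G_{\ell-1}\setminus\mathcal G_\ell]\le(|Q|+|X|)\,\rho^{\beta M/2}\le(|Q|+|X|)\,2^{-\beta M}.$$
On $\mathcal G_\tau$ the experiment succeeds, because the last run is good and has $f_\tau=0$. A union bound over the cycles proves (D3).

This completes the proofs of Theorems 8, 1 and 3. ∎

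## 6. The threshold is sharp: proof of Theorem 2

Start with a large $(10,20)$-biregular two-sided $(k,1/8)$-expander with $k=\Omega(n)$. Such graphs exist by the fact quoted in §1.3.

Choose left vertices $a,a'$ at distance greater than $4$. Let their neighbours be $b_1,\dots,b_{10}$ and $b'_1,\dots,b'_{10}$. Greedily choose distinct vertices $a_i\in\Gamma(b_i)\setminus\{a\}$. For each $i$, replace the edges $a'b'_i$ and $a_ib_i$ by $a'b_i$ and $a_ib'_i$.

The new graph is simple and has the same degrees. It satisfies $\Gamma(a')=\Gamma(a)$, and every vertex other than $a'$ has lost at most one old edge.

*The new graph is a two-sided $(k,1/2)$-expander.* Let $S$ be a set of at most $k$ vertices on one side.

* If $a'\notin S$, then $|\Gamma(S)|\ge\frac78\mathrm{vol}(S)-|S|\ge\frac34\mathrm{vol}(S)$.
* If $a'\in S$ and $|S|\ge3$, then $|\Gamma(S)|\ge\frac34\cdot10(|S|-1)\ge\frac12\mathrm{vol}(S)$.
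* If $a'\in S$ and $|S|\le2$, then $|\Gamma(S)|\ge10\ge\frac12\mathrm{vol}(S)$.

*Its quantum expander code cannot correct every single error.* Here $H_1=H$, $H_2=H^{\mathsf T}$ and $H(a+a')=0$. So the single-qubit errors $(a,a)$ and $(a',a)$ in $A\times A$ have the same syndrome.

Every row of the $A\times A$ part of a stabilizer lies in the image of $H^{\mathsf T}$, and is therefore orthogonal to $a+a'$. The sum of the two errors has a row equal to the unit vector $a$, which is not orthogonal to $a+a'$. Hence the two errors are inequivalent, and no decoder corrects both. ∎
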